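\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}\newtheorem*{question}{Question}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euD}{\mathfrak D}
\newcommand{\euA}{\mathfrak A}
\newcommand{\euB}{\mathfrak B}
\newcommand{\euM}{\mathfrak M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title[Associated orders in towers]{Associated orders in $p$-adic Lie towers of local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a complete local field of characteristic $0$ with perfect
residue field of characteristic $p$. Let $L/K$ be a fully ramified
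$p$-adic Lie extension of dimension at least two, abelian or not, with
layers $L_n$. We show that there is a constant $C$ such that, for
$n\geq Cm$, the image in $K[\Gal(L_m/K)]$ of the associated order of
$\euO_{L_n}$ is exactly the integral group ring. A linear bound is
best possible. It follows that the number of generators of
$\euO_{L_n}$ over its associated order grows at least linearly in $n$.
It also follows that, for an arbitrary $p$-adic Lie extension, the
inverse limit of the associated orders is the Iwasawa algebra if and
only if the extension is tame or its inertia group has dimension at
least two.
\end{abstract}

\maketitle

Noether's Theorem says that in a finite Galois extension of local
fields $M/K$ with group $\Delta$, the valuation ring $\euO_M$ is free
over $\euO_K[\Delta]$ exactly when $M/K$ is tame. In a wild extension
one replaces the group ring by the associated order
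$$\euA_{M/K}=\{\theta\in K[\Delta]:\theta\,\euO_M\subseteq\euO_M\},$$
which is then strictly larger. There are two basic problems: to
describe this order, and to say how far $\euO_M$ is from being free
over it.

The valuation criterion for normal basis generators \cite{elder},
\cite{dsft} provides a starting point for both. It leads to answers in
extensions that are semistable \cite{bondarko} or have a Galois
scaffold \cite{bce}. Answers are also known for abelian extensions of
$\Q_p$ \cite{leopoldt}, \cite{lettl}, and for short segments of
Lubin--Tate towers \cite{taylor}. Beyond such special families little
is known. Byott showed that freeness fails for longer segments of
Lubin--Tate towers over $K\neq\Q_p$ \cite{byott:ideals}, and computed
the associated order of the third layer over the first when $K$ is
sufficiently ramified \cite{byott:lt}. The recent computations of
Bondarko, Ladny and Pimenov \cite{blp} concern degree $p^2$.

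In this paper we fix the base field and move up a tower. If
$K\subseteq M\subseteq N$ are Galois over $K$, restriction maps
$\euA_{N/K}$ into $\euA_{M/K}$. Which elements of $\euA_{M/K}$ come
from high in the tower? For a Galois extension $L/K$ with group $G$,
put
$$\euA_{L/K}=\varprojlim\euA_{M/K},$$
where $M$ runs over the finite Galois subextensions. This is the ring
of $K$-valued distributions on $G$ that preserve $\euO_L$, and it
contains the Iwasawa algebra $\euO_K[[G]]$. In the cyclotomic tower it
is much larger, since it contains multiples of Tate's normalized
traces \cite{tate}. We prove that this is a feature of dimension one.
In higher dimension every denominator disappears, and it does so at a
linear rate.

\begin{theorem}
Let $K$ be a complete local field of characteristic $0$ with perfect
residue field of characteristic $p$. Let $L/K$ be a Galois extension
whose group $G$ is a $p$-adic Lie group, and let $d$ be the dimension
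of its inertia subgroup.
\begin{enumerate}
\item Suppose that $L/K$ is fully ramified and $d\geq2$. Let $H$ be an
open normal uniform subgroup of $G$, and let $L_n$ be the fixed field
of $H^{p^n}$. There is a constant $C\geq 1$ such that, for all
$m\geq1$ and $n\geq Cm$, the image of $\euA_{L_n/K}$ in
$K[\Gal(L_m/K)]$ is $\euO_K[\Gal(L_m/K)]$. Any such $C$ is at least
$d/(d-1)$.
\item In general, $\euA_{L/K}=\euO_K[[G]]$ if and only if $L/K$ is
tame or $d\geq2$.
\end{enumerate}
The equality in {\rm (2)} also holds for every Galois extension of
$K$, Lie or not, that contains a $p$-adic Lie extension with $d\geq2$.
\end{theorem}

For example, the equality holds for the algebraic closure of $K$,
which contains $K(\mu_{p^\infty},p^{1/p^\infty})$. The consequence for
the number of generators of $\euO_{L_n}$ is given in the Proposition
at the end of the paper.

When $G$ is abelian, $\euA_{L/K}[1/p]$ is the ring of continuous
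$K$-linear $G$-equivariant endomorphisms of the completion of $L$. For
Lubin--Tate towers these were studied by Fourquaux and by Ardakov and
Berger \cite{ab}. The latter showed that, for the tower of $\Q_{p^2}$
attached to $p$, they all come from measures if and only if the
bounded functions on the Schneider--Teitelbaum character variety do.
See \cite{bss}, \cite{colovic} for recent work on that question. So
the abelian case of (2) overlaps with that circle of results. Our
contribution is the statement (1) at finite level, and the treatment
of nonabelian $G$, where the elements of $\euA_{L/K}$ need not commute
with $G$.

The proof of (1) follows the exponent $a_n$ of the denominator of an
element of the associated order from layer to layer. The different
gives $a_n\leq n+O(1)$. A convexity inequality shows that once $a_n$
is positive, it becomes large. A discriminant computation shows that
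once it is large, it grows with slope almost $1$. Finally, the
discreteness of the valuation of $K$ shows that once $a_n$ is close to
$n$, it grows with slope at least $2$. This cannot continue for long.

\medskip
Let $v$ be the valuation on an algebraic closure $\bar K$ with
$v(p)=1$. Let $\pi_K$ be a prime element of $K$ and put
$e=1/v(\pi_K)$. For an element $\theta=\sum\theta_gg$ of a group ring
$K[\Delta]$, put $v(\theta)=\min_gv(\theta_g)$, and use the same
notation for functions $\Delta\to K$. Passing to a quotient group does
not decrease $v(\theta)$. For $B\subseteq\Delta$ put
$\theta|B=\sum_{g\in B}\theta_gg$.

For the first three lemmas, $M/K$ is a fully ramified Galois extension
of finite degree $q>1$ with group $\Delta$. Let $x$ be a prime element
of $M$ and let $P$ be its minimal polynomial over $K$. Put
$$\delta=v(P'(x))=v(\euD_{M/K}),\qquad
\rho=\max_{g\neq1}v(gx-x),\qquad\tau=\delta+\rho.$$
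Because $K$ has characteristic $0$, the lower ramification breaks are
at most $qe/(p-1)$ \cite[IV \S2 Exercise 3]{serre}. Hence
\begin{equation}\label{rho}
\rho\leq2.
\end{equation}
For rational $r$ put
$$t(r)=\sum_{g\in\Delta}\min\{r,v(gx-x)\},\qquad
\Delta(r)=\{g\in\Delta:v(gx-x)\geq r\}.$$
The function $t$ is strictly increasing and piecewise linear. Its
slope to the right of $r$ is at most $|\Delta(r)|$, and $t(0)=0$,
$t(\rho)=\tau$. By \cite[IV \S3 Lemma 3]{serre}, for $r\geq0$ the
group $\Delta(r)$ is the ramification group $\Delta^{et(r)-1}$ in
upper numbering. In particular $e\tau-1$ is the largest upper break
(compare the Proposition of \cite{elder}).

Let $v_{g,r}$ be the Gauss valuation on $\bar K(Z)$ attached to the
disc $v(Z-gx)\geq r$, so that
$$v_{g,r}\Bigl(\sum c_i(Z-gx)^i\Bigr)=\min_i\,(v(c_i)+ir).$$
On a polynomial it gives the least valuation of a value on the disc.
We have $v_{g,r}(P)=t(r)$. For $z\in\bar K$ we have
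$v(P(z))=t(\max_gv(z-gx))$. So the union of these discs over
$g\in\Delta$ is the set where $v(P(z))\geq t(r)$. This is the picture
of ramification used in \cite{as}.

\begin{lemma}\label{convex}
Let $h\in\euO_M[Z]$ have degree less than $q$, and suppose that
$v(h(gx))\geq s$ for all $g\in\Delta$. Then
$v_{g,r}(h)\geq s\,t(r)/\tau$ for all $g$ and all rational $r$ with
$0\leq r\leq\rho$.
\end{lemma}

\begin{proof}
Assume $h\neq0$. For rational $t$, let $w(t)$ be the least value of
$v(h(z))$ subject to $v(P(z))\geq t$. Write
$$\prod_{P(z)=Y}(X-h(z))=X^q+\sum_{i=1}^qc_i(Y)X^{q-i},\qquad
c_i(Y)=\sum_jc_{ij}Y^j\in M[Y].$$
For given $Y\in\bar K$, the least valuation of a root is
$\min_iv(c_i(Y))/i$. Therefore $w(t)=\min_{i,j}(v(c_{ij})+jt)/i$, and
$w$ is concave. Clearly $w(0)\geq0$. Lagrange's formula gives
$$h=\sum_gh(gx)\frac{P(Z)}{(Z-gx)P'(gx)},$$
and $v_{g',\rho}(P/(Z-gx))\geq\tau-\rho=\delta$ for all $g,g'$. So
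$w(\tau)\geq s$. By concavity $w(t)\geq st/\tau$ for
$0\leq t\leq\tau$.
\end{proof}

\begin{lemma}\label{restrict}
Let $\theta\in\euA_{M/K}$. Then $v(\theta)\geq-\delta$. If
$v(\theta)\geq-a$, and $B$ is a union of cosets of $\Delta(r)$ with
$0\leq r\leq\rho$, then
$$v\bigl((\theta|B)z\bigr)\geq-(a+2)\,t(r)/\tau
\quad\mbox{for all }z\in\euO_M.$$
\end{lemma}

\begin{proof}
As in the proof of Euler's formula \cite[III \S6 Lemma 2]{serre},
expand in powers of $Z^{-1}$:
$$h(Z):=P(Z)\sum_g\frac{\theta_g}{Z-gx}
=P(Z)\sum_{i\geq0}\theta(x^i)Z^{-i-1}.$$
So $h$ is a polynomial in $\euO_M[Z]$ of degree less than $q$, and
\begin{equation}\label{euler}
h(gx)=\theta_gP'(gx).
\end{equation}
This proves the first claim. It also shows that Lemma \ref{convex}
applies with $s=\delta-a$.

For the second claim we may take $B=g\Delta(r)$ and $z=x^i$ with
$i\geq0$. Then $(\theta|B)z$ is the sum of the residues of $R=Z^ih/P$
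in the disc $v(Z-gx)\geq r$. This sum is the coefficient of
$(Z-gx)^{-1}$ in the Laurent expansion of $R$ on a thin annulus just
outside the disc. Its valuation is thus at least $r'+v_{g,r'}(R)$ for
$r'$ slightly less than $r$. Letting $r'$ tend to $r$, we get
$$v\bigl((\theta|B)z\bigr)\geq v_{g,r}(R)\geq
(\delta-a)\frac{t(r)}{\tau}-t(r)=-(a+\rho)\frac{t(r)}{\tau}.$$
Now use \eqref{rho}.
\end{proof}

Let $\mathcal F$ be the $\euO_K$-module of those functions
$f:\Delta\to K$ that have the form $f(g)=h(gx)$ with $h\in\euO_M[Z]$.
These are the $K$-valued elements of $\euO_M\otimes_{\euO_K}\euO_M$.
The idea of studying associated orders through this tensor square is
Bondarko's \cite{bondarko}.

\begin{lemma}\label{rigid}
If $\theta\in\euA_{M/K}$ and $\lambda\in K$ with
$v(\lambda)\geq\delta$, then $g\mapsto\lambda\theta_g$ lies in
$\mathcal F$. For $\sigma\in\Delta$, the operator
$(T_\sigma f)(g)=f(g\sigma)-f(g)$ preserves $\mathcal F$. If
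$0\leq r<r'\leq\rho$, $\sigma\in\Delta(r')$, and $f\in\mathcal F$ is
nonzero with
$$v(f)\,\frac{\tau-t(r)}{\tau}<r'-r,$$
then $v(T_\sigma f)\geq v(f)+1/e$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{euler}, since
$\lambda/P'(x)\in\euO_K[x]$. The second holds because
$\sigma x\in\euO_K[x]$. For the third, write $f(g)=h(gx)$, and reduce
$h$ modulo $P$. Expand $h$ about $gx$ and use Lemma \ref{convex}.
Since $v(g\sigma x-gx)\geq r'$, we obtain
$$v\bigl(f(g\sigma)-f(g)\bigr)\geq v_{g,r}(h)+r'-r
\geq v(f)\frac{t(r)}{\tau}+r'-r>v(f).$$
The values of $f$ lie in $K$, so the gain is at least $1/e$.
\end{proof}

The next lemma says that, over a fixed field of coefficients, the
denominators in an abelian associated order are bounded on average.
The comparison of discriminants in its proof is in the spirit of
factor equivalence \cite{desmit}. Write $\len$ for the length of an
$\euO_K$-module divided by $e$, so that $\len(\euO_K/p)=1$.

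\begin{lemma}\label{average}
Suppose that the residue field $k$ of $K$ is algebraically closed.
There is a constant $c_K$ with the following property. Let
$K\subseteq F\subseteq M$ be finite extensions, with $M/F$ an abelian
$p$-extension with group $\Gamma$, and let
$\euB=K[\Gamma]\cap\euA_{M/F}$. Then
$\len(\euB/\euO_K[\Gamma])\leq c_K|\Gamma|$.
\end{lemma}

\begin{proof}
Put $\Lambda=\euO_K[\Gamma]$ and $r=[F:K]$. Let $\euM$ be the maximal
order of $K[\Gamma]$. Write $\delta(E)=v(\euD_{E/K})$, and write
$\disc Y$ for the valuation of the discriminant of an $\euO_K$-lattice
$Y$ with a nondegenerate symmetric form. The primitive idempotents
$\varepsilon$ of $\Q[\Gamma]$ correspond to the subgroups
$U_\varepsilon$ with $\Gamma/U_\varepsilon$ cyclic. Let
$E_\varepsilon$ be the fixed field of $U_\varepsilon$. Put
$$n_\varepsilon=\dim_K\varepsilon K[\Gamma],\qquad
S=\sum_\varepsilon n_\varepsilon\,v(|U_\varepsilon|).$$

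We first bound $\euM/\Lambda$ from above. Give $K[\Gamma]$ the form
for which $\Gamma$ is orthonormal. If $\zeta$ is a root of unity of
order $|\Gamma/U_\varepsilon|=p^j$, then
$\varepsilon\Lambda\cong\euO_K\otimes\Z[\zeta]$, with the form
$|\Gamma|^{-1}\Tr(y\bar z)$. The different of $\Q_p(\zeta)/\Q_p$ has
valuation at least $j-1$. So
$\disc\varepsilon\Lambda\geq-n_\varepsilon(v(|U_\varepsilon|)+1)$, and
$2\len(\bigoplus\varepsilon\Lambda/\Lambda)\leq S+|\Gamma|$. Let
$\delta_K$ be the valuation of the different of $\euO_K$ over $W(k)$.
The ring $\euO_K\otimes\Z[\zeta]$ is generated by $\pi_K$ over the
discrete valuation ring $W(k)[\zeta]$. By Euler's formula, that
different kills $\varepsilon\euM/\varepsilon\Lambda$. Thus
\begin{equation}\label{upper}
\len(\euM/\Lambda)\leq S/2+(1/2+\delta_K)|\Gamma|.
\end{equation}

Next we bound $\euM\euO_M/\euO_M$ from below. Fix $\varepsilon$, and
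put $E=E_\varepsilon$ and $Y=\euO_M\cap\varepsilon M$. This lattice
has rank $rn_\varepsilon$. If $E=F$, then $Y=\euO_E$. Otherwise let
$E'\supseteq F$ be the subfield of index $p$ in $E$. Then $Y$ is the
orthogonal complement of $\euO_{E'}$ in $\euO_E$ for the form
$\Tr_{E/K}(yz)$, and for this form
$$\disc Y\geq[E:K]\delta(E)-[E':K](\delta(E')+1)
\geq rn_\varepsilon(\delta(E)-1).$$
From now on use the form $\Tr_{M/K}(yz)$. In both cases
$\disc Y\geq rn_\varepsilon(\delta(E)-1+v(|U_\varepsilon|))$. The dual
of $\varepsilon\euO_M$ in $\varepsilon M$ is
$\euD_{M/K}^{-1}\cap\varepsilon M$, which lies in
$p^{-\lceil\delta(M)\rceil}Y$. Therefore
$$\disc\varepsilon\euO_M\leq
rn_\varepsilon\bigl(2\delta(M)+3-\delta(E)-v(|U_\varepsilon|)\bigr).$$
Since $\disc\euO_M=r|\Gamma|\delta(M)$, it follows that
$$2\len\Bigl(\bigoplus\varepsilon\euO_M\big/\euO_M\Bigr)\geq
r\Bigl(S-3|\Gamma|-\sum_\varepsilon
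n_\varepsilon(\delta(M)-\delta(E_\varepsilon))\Bigr).$$
The conductor of a nontrivial character with kernel $U_\varepsilon$
has valuation equal to the number $\tau$ of $E_\varepsilon/F$. By
\eqref{rho} this is at most $\delta(E_\varepsilon)-\delta(F)+2$. By
the conductor-discriminant formula \cite[VI \S3]{serre}, these
valuations add up to $|\Gamma|(\delta(M)-\delta(F))$. So the last sum
in the display is at most $2|\Gamma|$, and
\begin{equation}\label{lower}
\len(\euM\euO_M/\euO_M)\geq r(S-5|\Gamma|)/2.
\end{equation}

The ring $\euM$ is a product of discrete valuation rings with residue
field $k$. By the Normal Basis Theorem, $\euM\euO_M$ is free of rank
$r$ over it. For each maximal ideal $\mathfrak m$ of $\euM$, the
$k$-linear map
$\euO_M/\pi_K\euO_M\to\euM\euO_M/\mathfrak m\euO_M\cong k^r$ is onto.
As $k$ is infinite, we can choose $z_1,\dots,z_r\in\euO_M$ that map to
a basis for every $\mathfrak m$. By Nakayama's Lemma they form an
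$\euM$-basis of $\euM\euO_M$. Since
$\bigoplus\Lambda z_i\subseteq\bigoplus\euB z_i\subseteq\euO_M$, the
bounds \eqref{upper} and \eqref{lower} give
$$r\len(\euB/\Lambda)\leq r\len(\euM/\Lambda)-\len(\euM\euO_M/\euO_M)
\leq r(3+\delta_K)|\Gamma|.\qedhere$$
\end{proof}

The last lemma concerns group rings only. It says that an element
whose denominator shrinks slowly on passing to a quotient has many
multiples with large denominators.

\begin{lemma}\label{many}
Let $\Gamma\cong(\Z/p^j\Z)^d$, let $1\leq\ell\leq j$, and let
$0<\beta<1$. Let $\xi\in K[\Gamma]$ have nonzero image $\xi'$ in
$K[\Gamma/\Gamma^{p^{j-\ell}}]$, and suppose that
$v(\xi')-v(\xi)+d\leq\beta\ell$. Put
$\eta=((1-\beta)/(dp^{\ell+1}))^d$. Then $\euO_K[\Gamma]$ has an
$\euO_K$-direct summand $V$ of rank at least $\eta|\Gamma|$ such that
$$v(\phi\xi)\leq v(\phi)+v(\xi')+d+2\quad\mbox{for all }\phi\in V.$$
\end{lemma}

\begin{proof}
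For a power $D$ of $p$, put $\omega_D(T)=(1+T)^D-1$. Let
$\gamma_1,\dots,\gamma_d$ be a basis of $\Gamma$ and put
$T_i=\gamma_i-1$. For $D\leq p^j$, the ring $\euO_K[\Gamma/\Gamma^D]$
is the quotient of $\euO_K[T_1,\dots,T_d]$ by the $\omega_D(T_i)$. The
monomials $T^\nu$ with all $\nu_i<D$ form an $\euO_K$-basis of it. For
real $u\geq0$ define a valuation on polynomials by
$$w_u\Bigl(\sum c_\nu T^\nu\Bigr)=\min_\nu\,(v(c_\nu)+u|\nu|),$$
where $|\nu|$ is the total degree. Call the terms that attain the
minimum dominant. If $u$ is irrational, the dominant terms of a
polynomial all have the same degree, and this degree is the slope of
$w_u$ as a function of $u$.

Let $\Xi$ be the polynomial of degree less than $p^j$ in each variable
that represents $\xi$. So $w_0(\Xi)=v(\xi)$. Put $Q=p^{j-\ell}$. In
$\euO_K[\Gamma/\Gamma^Q]$ each $T_i^Q$ is divisible by $p$, so the
image of $T^\nu$ has valuation at least $|\nu|/Q-d$. Hence
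$$w_{1/Q}(\Xi)\leq v(\xi')+d\leq w_0(\Xi)+\beta\ell.$$
On the other hand,
$$w_u(\omega_{p^j})=\min_{0\leq i\leq j}(i+up^{j-i}).$$
This is $0$ at $u=0$ and is at least $\ell$ at $u=1/Q$. Comparing
slopes, we find an irrational $u\in(0,1/Q)$ at which the dominant
terms of $\Xi$ have degree at most $\beta D$, where $D=p^{j-i}$ is the
degree of the dominant term of $\omega_{p^j}$. Comparing the index $i$
with $i+1$ and with $i-1$ gives
$$uD\leq2,\qquad D\geq Q/p.$$
(The first is clear if $i=j$, and the second is clear if $i=0$.)
Comparing $i$ with all larger indices shows that $T^D$ is the only
dominant term of $\omega_D$.

Let $V$ be spanned by the $T^\nu$ with all $\nu_i<(1-\beta)D/d$. Its
rank is at least $\eta|\Gamma|$. Let $\phi\in V$ be nonzero, and let
$R$ be the remainder of $\phi\Xi$ on division by the $\omega_D(T_i)$.
The dominant terms of $\phi\Xi$ have degree less than $D$, and the
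division replaces $T_i^D$ by terms with larger $w_u$. So
$w_u(R)=w_u(\phi\Xi)$. Since $R$ represents the image of $\phi\xi$ in
$K[\Gamma/\Gamma^D]$,
$$v(\phi\xi)\leq w_0(R)\leq w_u(\phi)+w_u(\Xi)
\leq v(\phi)+uD+w_{1/Q}(\Xi)\leq v(\phi)+2+v(\xi')+d.\qedhere$$
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose first that $L/K$ is fully ramified and $d\geq1$. Put
$H_n=H^{p^n}$ and $\Delta_n=G/H_n$. We use the following facts about
uniform groups \cite[Chapters 3, 4]{ddms}. The quotient $H_n/H_{n+1}$
has order $p^d$. The elements of $H_{i+j}$ are the $p^j$th powers of
the elements of $H_i$. For $i\leq n\leq2i$, we have
$H_i/H_n\cong(\Z/p^{n-i}\Z)^d$.

Write $G[t]$ for the ramification group $G^{et-1}$, with $G[t]=G$ for
$t\leq0$. Sen's theorem \cite{sen} says that there is an integer
$c\geq1$ such that
\begin{equation}\label{sen}
G[i+c]\subseteq H_i\subseteq G[i-c]\quad\mbox{for all }i\geq0.
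\end{equation}
For the extension $L_n/K$, the group $\Delta_n(r)$ is the image of
$G[t(r)]$. So by \eqref{sen} and \eqref{rho}, the numbers $\delta_n$
and $\tau_n$ attached to $L_n/K$ satisfy
\begin{equation}\label{size}
n-c-1\leq\tau_n\leq n+c,\qquad n-c-3\leq\delta_n\leq n+c
\qquad(n\geq1).
\end{equation}

Now let $d\geq2$. To prove (1) we may replace $K$ by the completion
$K'$ of its maximal unramified extension, since
$\euO_{L_nK'}=\euO_{L_n}\otimes\euO_{K'}$. So assume that the residue
field is algebraically closed. Let $\theta\in\euA_{L_N/K}$. For
$1\leq n\leq N$, let $\theta^{(n)}$ be its image in $\euA_{L_n/K}$,
and put
$$a_n=\max\{0,-v(\theta^{(n)})\}.$$
The sequence $a_n$ is nondecreasing, and $a_n\leq n+c$ by Lemma
\ref{restrict}. We prove three claims about it. All constants are
independent of $\theta$ and $N$.

\smallskip
\emph{Claim A. Let $1\leq i\leq n$, and let $B$ be a coset of
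$H_i/H_n$ in $\Delta_n$. Then}
$$v\bigl((\theta^{(n)}|B)z\bigr)\geq-(a_n+2)(i+c)/\tau_n
\quad\mbox{for all }z\in\euO_{L_n}.$$
\emph{In particular, $a_i\leq(a_n+2)(i+c)/\tau_n$.}

The inequality is trivial if $i+c>\tau_n$. Otherwise choose $r$ with
$t(r)=i+c$. By \eqref{sen}, $B$ is a union of cosets of
$\Delta_n(r)$, and Lemma \ref{restrict} applies. Taking $z=1$ gives
the coefficients of $\theta^{(i)}$.

\smallskip
\emph{Claim B. For each $\alpha\in(0,1)$ there are constants $\ell$
and $A$ such that $a_n\geq A$ implies $n>\ell$ and
$a_n-a_{n-\ell}>\alpha\ell$.}

Put $\beta=(1+\alpha)/2$, and choose an integer $\ell$ with
$(\beta-\alpha)\ell\geq d$. Suppose that $a_n$ is large, so that $n$
is also large, and that $a_n-a_{n-\ell}\leq\alpha\ell$. We shall bound
$a_n$. Put $i=\lceil n/2\rceil$, $j=n-i$ and $\Gamma=H_i/H_n$. We may
assume that $j\geq\ell$, that $(i+c)/\tau_n\leq2/3$, and that
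$a_{n-\ell}>0$. Then $\Gamma\cong(\Z/p^j\Z)^d$ and
$\Gamma^{p^{j-\ell}}=H_{n-\ell}/H_n$.

Choose $g\in\Delta_n$ above an element of $\Delta_{n-\ell}$ whose
coefficient in $\theta^{(n-\ell)}$ has valuation $-a_{n-\ell}$. Put
$\xi=g^{-1}(\theta^{(n)}|g\Gamma)\in K[\Gamma]$. In the notation of
Lemma \ref{many}, $v(\xi')=-a_{n-\ell}$ and $v(\xi)\geq-a_n$. So that
lemma applies, and provides $V$ and $\eta$.

Put $b=\lceil2(a_n+2)/3\rceil$. By Claim A, $p^b\xi$ lies in
$\euB=K[\Gamma]\cap\euA_{L_n/L_i}$. Consider the map
$$V\to\euB/\euO_K[\Gamma],\qquad\phi\mapsto p^b\phi\xi.$$
By Lemma \ref{many}, every $\phi$ in its kernel satisfies
$$v(\phi)\geq a_{n-\ell}-b-d-2\geq a_n/3-\ell-d-5.$$
Therefore
$\len(\euB/\euO_K[\Gamma])\geq\eta|\Gamma|(a_n/3-\ell-d-5)$. Lemma
\ref{average} now gives $a_n\leq3(c_K/\eta+\ell+d+5)$. This proves
Claim B.

\smallskip
\emph{Claim C. There are constants $\epsilon\in(0,1)$ and $n_0$ such
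that $n\geq n_0$ and $a_n\geq(1-\epsilon)n$ imply
$a_n-a_{n-1}\geq2$.}

Put $\kappa=2e+2c+1$ and $\epsilon=p^{-d\kappa}/(2\kappa)$. Let $n$ be
large, and let $a_n\geq(1-\epsilon)n$. We apply Lemma \ref{rigid} to
$L_n/K$. The function $f(g)=p^{n+c}\theta^{(n)}_g$ lies in
$\mathcal F$, and
$$s:=v(f)=n+c-a_n\leq\epsilon n+c.$$
Let $\sigma\in H_{n-2e}/H_n$. Choose $r<r'$ with $t(r')=n-2e-c$ and
$t(r)=t(r')-1$. By \eqref{sen} and \eqref{size} we have
$0\leq r<r'\leq\rho$, and
$$\sigma\in\Delta_n(r'),\qquad\Delta_n(r)\subseteq H_{n-\kappa}/H_n,
\qquad\tau_n-t(r)\leq\kappa.$$
The middle relation bounds the slope of $t$, and gives
$r'-r\geq p^{-d\kappa}$. For large $n$,
$$(s+2)\frac{\tau_n-t(r)}{\tau_n}\leq
\frac{(\epsilon n+c+2)\kappa}{n-c-1}<p^{-d\kappa}.$$
So $T=T_\sigma$ raises valuations by at least $1/e$ on all elements of
$\mathcal F$ of valuation at most $s+2$. It never lowers valuations.
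Hence $v(T^if)\geq s+\min\{i/e,2\}$ for all $i\geq0$.

The polynomial $(1+T)^{p^{2e-1}}-1$ lies in the ideal $(p,T)^{2e}$ of
$\Z[T]$. It follows that
$$v\bigl(f(g\sigma^{p^{2e-1}})-f(g)\bigr)\geq s+2
\quad\mbox{for all }g\in\Delta_n.$$
As $\sigma$ varies, $\sigma^{p^{2e-1}}$ runs through $H_{n-1}/H_n$.
This group has order $p^d$, and $d\geq2$. So the sum of $f$ over any
of its cosets has valuation at least $s+2$. Thus
$v(\theta^{(n-1)})\geq v(\theta^{(n)})+2$. Since $a_n\geq2$ for large
$n$, this proves Claim C.

\smallskip
We now combine the claims. Take $\epsilon$ and $n_0$ from Claim C.
Take $\ell$ and $A$ from Claim B with $\alpha=1-\epsilon/2$. Suppose
that $\theta^{(m)}$ is not in the integral group ring, so that
$a_m\geq1/e$. By Claim A,
$$a_n+2\geq\frac{n-c-1}{e(m+c)}\quad\mbox{for }m\leq n\leq N.$$
So there is an integer $C_1\geq1$, independent of $m$, with
$a_n\geq A$ for $C_1m\leq n\leq N$. Repeated use of Claim B gives
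$a_n\geq\alpha(n-C_1m)$ in this range. Let $C_2$ be an integer with
$C_2\geq\max\{n_0,2C_1/\epsilon\}$. Then $a_n\geq(1-\epsilon)n$ for
$C_2m\leq n\leq N$. Repeated use of Claim C gives
$$2(N-C_2m)\leq a_N\leq N+c.$$
So $N\leq2C_2m+c$. This proves the first assertion of (1), with
$C=2C_2+c+1$.

For the second assertion, \eqref{size} shows that
$p^{-(n-c-3)}\sum_{g\in\Delta_n}g$ lies in $\euA_{L_n/K}$. Its image
at level $m\leq n$ is $p^{d(n-m)-(n-c-3)}\sum_{g\in\Delta_m}g$. This
is not integral when $(d-1)n<dm-c-3$. Letting $m$ grow, we find that
$C\geq d/(d-1)$.

\smallskip
We turn to (2), and no longer assume that $L/K$ is fully ramified. Let
$I$ be the inertia group. A prime will denote the compositum with
$K'$. So $L'/K'$ is fully ramified with group $I$. When $d\geq1$,
choose a characteristic open uniform subgroup $H$ of $I$, and let
$L'_n$ be the corresponding layers of $L'/K'$.

Suppose that $d\geq2$. Let $\theta\in\euA_{L/K}$, and let $M/K$ be a
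finite Galois subextension of $L/K$. Choose $m\geq1$ with
$M'\subseteq L'_m$. Then choose a finite Galois subextension
$E\supseteq M$ such that $E'\supseteq L'_n$ for some $n\geq Cm$. Let
$J$ be the inertia group of $E/K$, and let $\vartheta$ be the
component of $\theta$ in $\euA_{E/K}$. Since $E^J/K$ is unramified,
$\euO_{E^J}$ has $\euO_K$-bases $(y_i)$ and $(y_i^*)$ that are dual
for the trace form. The sum $\sum_iy_i^*g(y_i)$ is $1$ for $g\in J$,
and is $0$ for all other $g\in\Gal(E/K)$. Therefore
$$\bigl((g^{-1}\vartheta)|J\bigr)z=\sum_iy_i^*\,g^{-1}\vartheta(y_iz)
\in\euO_E\quad\mbox{for }g\in\Gal(E/K),\ z\in\euO_E.$$
So $(g^{-1}\vartheta)|J$ lies in $\euA_{E'/K'}$. By (1), its image in
$K'[\Gal(M'/K')]$ has integral coefficients. Now $\vartheta$ is the
sum of the elements $g\cdot((g^{-1}\vartheta)|J)$, where $g$ runs over
representatives of the cosets of $J$. Hence its image in
$K[\Gal(M/K)]$ is integral. Thus $\theta\in\euO_K[[G]]$.

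If $L/K$ is tame, the equality in (2) follows from Noether's Theorem.
If $d=0$ and $L/K$ is wild, then $\pi_K^{-1}\sum_{g\in I}g$ lies in
$\euA_{L/K}$ but not in $\euO_K[[G]]$. If $d=1$, then $H\cong\Z_p$,
and we use Tate's normalized trace. Let $\varepsilon_H$ be the
distribution that averages over $H$. Its coefficients are unbounded.
On $L'_n$ it acts as $p^{-n}\Tr_{L'_n/L'_0}$. By \eqref{size}, the
different of $L'_n/L'_0$ has valuation at least $n-O(1)$. So
$p^b\varepsilon_H\in\euA_{L/K}$ for some $b$, and the equality fails.
This proves (2).

Finally, let $\tilde L/K$ be any Galois extension that contains a
$p$-adic Lie extension $L/K$ with $d\geq2$. For each finite Galois
subextension $M/K$ of $\tilde L/K$, part (2) applies to $ML/K$. So the
component at $M$ of any element of $\euA_{\tilde L/K}$ is integral.
\end{proof}

We can now address the second basic problem, and compare with the
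result of \cite{byott:ideals}.

\begin{proposition}
Let $L/K$ and its layers $L_n$ be as in part {\rm (1)} of the Theorem.
There is a constant $C'$ such that, for all $n$, at least $n/C'$
elements are needed to generate $\euO_{L_n}$ as a module over
$\euA_{L_n/K}$.
\end{proposition}

\begin{remark}
Let $F\neq\Q_p$ be a finite extension of $\Q_p$, with Lubin--Tate
division fields $F_i$. Byott proved that $\euO_{F_{m+r}}$ is not free
over $\euA_{F_{m+r}/F_r}$ when $m>r\geq1$, so that at least two
generators are needed \cite{byott:ideals}. The Proposition applies to
this tower with $K=F_r$ and $d=[F:\Q_p]$, and shows that no bounded
number is enough.
\end{remark}

\begin{proof}
By \eqref{sen} we can fix $i\geq1$ such that $H_i$ lies in the upper
ramification group $G^2$. Put $m=\lfloor n/C\rfloor$. It is enough to
treat large $n$, so assume that $m\geq i$. Suppose that $\mu$ elements
generate $\euO_{L_n}$ over $\euA_{L_n/K}$. By the Theorem, their traces
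generate the ideal $\mathfrak a=\Tr_{L_n/L_m}\euO_{L_n}$ over
$\euO_K[\Delta_m]$. Put $S=H_i/H_m$. The $S$-coinvariants of
$\mathfrak a/\pi_K\mathfrak a$ then have dimension at most
$\mu[G:H_i]$ over the residue field. Let $\mathfrak b$ be the
fractional ideal dual to $\mathfrak a$ under the trace form of
$L_m/K$. By duality,
$$\dim(\mathfrak b/\pi_K\mathfrak b)^S\leq\mu[G:H_i].$$

Let $x$ be a prime element of $L_m$, let $\euP=(x)$, and write
$\pi_K\mathfrak b=\euP^h$. Then $\mathfrak b=\euP^{h-q}$, where
$q=[L_m:K]\geq p^{dm}$. For each $j$ with $0\leq j<dm$ we have
$2p^j\leq q$. Choose an integer $\nu_j$ with $h-2p^j\leq\nu_j<h$ that
is divisible by $p^j$ but not by $p^{j+1}$. The $\nu_j$ are distinct,
so the $x^{\nu_j}$ are linearly independent in
$\mathfrak b/\pi_K\mathfrak b$.

Each $\sigma\in S$ lies in the second lower ramification group of
$L_m/K$, so $\sigma x/x\in1+\euP^2$. Since $p\in\euP^q$, it follows
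that $(\sigma x/x)^{\nu_j}\in1+\euP^{2p^j}$. Thus $\sigma$ fixes
$x^{\nu_j}$ modulo $\euP^h$. We conclude that $dm\leq\mu[G:H_i]$.
\end{proof}

Our argument depends on characteristic $0$ through \eqref{rho}, Lemma
\ref{average} and Sen's theorem. This leaves open the setting of
\cite{elder}.

\begin{question}
Let $K$ have characteristic $p$. Is $\euA_{L/K}=\euO_K[[G]]$ for every
infinitely ramified $p$-adic Lie extension $L/K$, including those of
dimension one?
\end{question}

\end{document}
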